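\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\title[Current sheets without X-points]{Current sheets without X-points in ideal magnetic relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A magnetic field frozen into a perfectly conducting fluid can lose energy but must keep its topology.
In the plane, the relaxed field solves Arnold's problem of minimizing the Dirichlet integral on an orbit
of the group of area-preserving diffeomorphisms. Discontinuities are expected when the initial field has
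hyperbolic zeros. We show that they also occur when its field lines are just nested closed curves around one
elliptic zero. First, we prove that on a class of mirror-symmetric domains every minimizing sequence has a
subsequence converging strongly to a weak steady Euler flow. Next, we show that on dumbbells with a thin neck no
such limit is continuous, and that the symmetric limits have a tangential jump, in mean square, across the axis of the neck.
Finally, we turn to Parker's problem in reduced magnetohydrodynamics. We obtain a line-tied equilibrium with
such a jump which is a strong limit of ideal deformations of one smooth field, whose footpoint map is the identity.
\end{abstract}

\maketitle

\section{Introduction}

A viscous, incompressible and perfectly conducting fluid drains energy from the magnetic field it carries while
leaving the topology of the field lines unchanged. Arnold \cite{arn} proposed to describe the final state by a
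variational problem: minimize the energy among all fields obtained from a given one by volume-preserving diffeomorphisms.
The extremals are magnetostatic equilibria or, equivalently, stationary solutions of the Euler equations.
Moffatt \cite{mof} later used this relaxation as a way of producing steady flows of prescribed topology.
An account of the subject can be found in \cite[Chapter III]{arkh}.

On a planar domain the field has the form $B=\nabla^\perp\psi$, and the task is to minimize $\int|\nabla\psi|^2$ over all
area-preserving rearrangements of a smooth function $\psi_0$. On the disk, a function with a single nondegenerate maximum
relaxes to its radial symmetrization, which is smooth. For a function with two maxima and a saddle, Arnold predicted instead
a crease along a curve. Across a crease the tangential component of $B$ jumps, and one speaks of a \emph{current sheet}.
The known mechanisms for producing sheets rely on a special feature of the initial field, such as the X-point in
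the work of Syrovatskii \cite{syr} or the neutral line in that of Hahm and Kulsrud \cite{hk}, see also \cite{zhou16}.

Parker \cite{par} claimed that no such feature is needed. He considered a uniform field between two conducting plates,
twisted by a smooth motion of its footpoints, and argued that it must in general relax to a state with tangential
discontinuities.\footnote{His purpose was to explain the heating of the solar corona by dissipation in these sheets.}
The claim was disputed by van Ballegooijen \cite{vb} and by Cowley, Longcope and Sudan \cite{cls}, who argued that a
line-tied equilibrium with a smooth footpoint map cannot contain a sheet at all. The numerical relaxation experiments in
\cite{ph,cph} found singular currents only in fields with null points. The question of whether a line-tied equilibrium with smooth
footpoint data can be singular is studied numerically in \cite{zhou18} and reviewed in \cite{rev}.

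Rigorous results have so far addressed neighbouring questions. Laurence and Stredulinsky \cite{ls} proved that planar
minimizers exist in a weakly closed class of prescribed topology. Bruno and Laurence \cite{bl} constructed toroidal equilibria
with sheets, which are put in by prescribing a discontinuous pressure. Enciso and Peralta-Salas \cite{eps} found
obstructions that prevent many three-dimensional fields from being topologically equivalent to a smooth equilibrium.
Nadirashvili \cite{nad} studied the companion problem in which the vorticity, rather than the stream function, is rearranged.
He observed that smoothness may be lost on nonconvex domains, but in that problem the vorticity stays bounded and the field
stays continuous. We are not aware of an earlier proof that relaxation makes a smooth planar field discontinuous in the absence of
separatrices and neutral lines.

In this paper we give such a proof, for stream functions with one nondegenerate critical point.
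First, we solve Arnold's problem on domains that are symmetric about an axis and convex in the perpendicular direction.
Minimizing sequences turn out to be strongly precompact, so that no energy is lost to oscillations and the limits
are true weak equilibria. The main step is an approximation theorem which respects both the topology of the level curves
and the areas they enclose.

Next, we specialize to a dumbbell with a thin neck. Whatever the distribution function of $\psi_0$, no relaxed field is
continuous once the neck is thin enough. The symmetric relaxed fields reverse direction across the axis of the neck, and we bound
the mean square of the jump from below. The proof is a balance of forces and requires no regularity theory.

Finally, we interpret the result in the reduced magnetohydrodynamic model of Parker's problem. It shows that a smooth
footpoint map does not exclude a discontinuous equilibrium in the closure of the ideal orbit of a smooth field.
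We do not prove Parker's stronger assertion that sheets are generic, and we compare the energy of our equilibrium only with that
of fields independent of the axial coordinate.

\section{The Dirichlet energy, its orbits and minimizers}
\label{sec:setup}

We begin by fixing notation and collecting the facts that will be used later. Throughout,
\begin{equation}\label{eq:M}
M=\{(x,y):\ |x|<3,\ y^2<H(x)\},\qquad h=\sqrt H,
\end{equation}
where $H$ is smooth on $[-3,3]$, positive in the interior, and has simple zeros at $\pm3$.
Thus $M$ is a smooth simply connected domain. We write
$$
E(\psi)=\int_M|\nabla\psi|^2,\qquad B=\nabla^\perp\psi=(-\psi_y,\psi_x),
$$
and extend functions in $H^1_0(M)$ by zero. For a function $\varphi$ on $M$ let
$F_\varphi(s)=|\{\varphi\le s\}|/|M|$. When $F_\varphi$ is absolutely continuous we call $\rho_\varphi=F_\varphi'$ the
\emph{density} of $\varphi$. The density of $\varphi$ \emph{on a set} $A$ is defined in the same way from
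$|A\cap\{\varphi\le s\}|/|M|$.

A function $\varphi\in C^\infty(\overline M)$ is \emph{single-peaked} if it vanishes on $\partial M$ and its only critical
point in $\overline M$ is a nondegenerate interior maximum. A \emph{profile} is a smooth positive probability density
$\rho$ on $[0,1]$. We extend it continuously to $\R$ by constants and set $F(s)=\int_0^s\rho$. Given a profile, define
$$
\cO=\{\varphi \text{ single-peaked}:\ \rho_\varphi=\rho\,\mathbf 1_{[0,1]}\},\qquad E_0=\inf_{\cO}E .
$$
By a \emph{minimizer} we mean a weak $H^1$ limit of a sequence $\varphi_n\in\cO$ with $E(\varphi_n)\to E_0$.
We shall use the following standard facts.
\begin{enumerate}
\item[(i)] (\emph{Orbits})
If $\varphi$ is single-peaked then $\rho_\varphi$ is smooth and positive on $[0,\max\varphi]$, and $|M|\rho_\varphi(s)$ is the
period of the flow of $\nabla^\perp\varphi$ on the curve $\{\varphi=s\}$. The isochore Morse lemma \cite{cv} and action-angle
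variables make $\varphi$ radial in suitable area-preserving coordinates. Hence $\cO$ is a single orbit of the group of
orientation- and area-preserving diffeomorphisms of $\overline M$. This group is connected, by \cite{sma,mos}.
\item[(ii)] (\emph{Steiner symmetrization})
For $0\le\psi\in H^1_0(M)$ let $\psi^*$ be obtained by rearranging each $\psi(x,\cdot)$ into an even function
which is nonincreasing in $|y|$. Then $\psi^*\in H^1_0(M)$, $F_{\psi^*}=F_\psi$ and $E(\psi^*)\le E(\psi)$, and the map
$\psi\mapsto\psi^*$ is a contraction in $L^2$. On each vertical line the rearrangement does not increase the Lipschitz
constant, see \cite{bs}.
\item[(iii)] (\emph{Unimodal traces})
A function on $\R$ is \emph{unimodal} if it is nondecreasing to the left of some point and nonincreasing to the right of it.
Convolution with a log-concave kernel preserves unimodality of nonnegative integrable functions \cite{ibr}.
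Our mollifiers will be rescalings of the kernel proportional to $\exp(-1/(1-t^2))$ on $(-1,1)$, which is even and log-concave.
The trace $\psi(\cdot,0)$ of $\psi\in H^1_0(M)$ lies in $H^{1/2}(\R)$ and therefore has no jumps.
If it is bounded and unimodal, it is continuous.
\item[(iv)] (\emph{Steep regions})
Suppose that $\varphi\in H^1(M)$ is nonincreasing in $|y|$ and that $|\varphi_y|\ge N$ on $A$.
Changing variables on each vertical line shows that the density of $\varphi$ on $A$ is at most $12/(N|M|)$.
\end{enumerate}

A function with the wrong density can be corrected by relabeling its level sets. The following lemma says that this
is cheap as soon as the density satisfies an \emph{upper} bound.

\begin{lemma}\label{lem:relabel}
Let $0\le\varphi\in H^1_0(M)$ have bounded density, and put $\cR\varphi=F^{-1}\circ F_\varphi\circ\varphi$.
Then $\cR\varphi\in H^1_0(M)$ has density $\rho\,\mathbf 1_{[0,1]}$ and
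\begin{equation}\label{eq:relabel}
E(\cR\varphi)=\int_M\Big(\frac{\rho_\varphi(\varphi)}{\rho(\cR\varphi)}\Big)^2|\nabla\varphi|^2 .
\end{equation}
If $\varphi$ is single-peaked then $\cR\varphi\in\cO$. If $\varphi\le1+\delta$ and $\rho_\varphi\le\rho+\delta$ with
$\delta\le1$, then
$$
|\cR\varphi-\varphi|\le C\delta,\qquad E(\cR\varphi)\le(1+C\delta)E(\varphi),
$$
where $C$ depends only on $\rho$.
\end{lemma}

\begin{proof}
The function $F_\varphi\circ\varphi$ is uniformly distributed on $[0,1]$, and $F^{-1}\circ F_\varphi$ is Lipschitz and
vanishes at $0$. This gives the first statement, and the second follows from (i).
Under the last assumptions, for $0\le s\le1+\delta$ we have
$$
F_\varphi(s)\le F(s)+2\delta,\qquad 1-F_\varphi(s)\le F(1+\delta)-F(s)+2\delta .
$$
Thus $|F_\varphi-F|\le C\delta$ on this interval, so $|\cR\varphi-\varphi|\le C\delta$.
Since $\rho$ is Lipschitz and bounded below, the ratio in \eqref{eq:relabel} is at most $1+C\delta$.
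\end{proof}

\section{A compactness theorem for minimizing sequences}
\label{sec:compact}

The topological constraint in the definition of $\cO$ is awkward to work with directly, but it has a simple shadow on the axis.
If the sets $\{\varphi>s\}$ are connected then their projections are intervals, which means that
$\varphi^*(x,0)=\max_y\varphi(x,y)$ is unimodal. Accordingly, we set
$$
\cS=\{0\le\psi\in H^1_0(M):\ \psi=\psi^*,\ \psi(\cdot,0)\text{ is unimodal}\},\qquad
\cK=\{\psi\in\cS:\ \rho_\psi=\rho\,\mathbf 1_{[0,1]}\}.
$$
Note that $\cR$ maps the elements of $\cS$ with bounded density into $\cK$.
It turns out that passing from $\cO$ to $\cK$ does not change the least energy.

\begin{thm}\label{thm:compact}
Let $M$ be a domain of the form \eqref{eq:M} and let $\rho$ be a profile. Then $E_0=\min_\cK E$, and every minimizing
sequence in $\cO$ has a subsequence converging strongly in $H^1$.
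If $\psi$ is a minimizer then $\psi^*$ is a minimizer belonging to $\cK$, and $B=\nabla^\perp\psi$ is a weak steady Euler flow:
\begin{equation}\label{eq:euler}
\int_M B\otimes B:\nabla\xi=0
\end{equation}
for every smooth divergence-free field $\xi$ tangent to $\partial M$.
\end{thm}

\begin{proof}
We deduce the theorem from two statements.
\begin{enumerate}
\item (\emph{closure}) If $\varphi_n\in\cO$ converges weakly in $H^1$ to $\psi$, then $\psi^*\in\cK$.
\item (\emph{approximation}) Every $\psi\in\cK$ is a strong $H^1$ limit of elements of $\cO$.
\end{enumerate}
By (2) we have $E\ge E_0$ on $\cK$. If a minimizing sequence $\varphi_n$ converges weakly to $\psi$, then (1) and (ii) give
$$
E_0\le E(\psi^*)\le E(\psi)\le\lim E(\varphi_n)=E_0 .
$$
So the convergence is strong, and $\psi^*$ is a minimizer by (2). If $\Phi_\tau$ is the flow of $\xi$ then
$\varphi_n\circ\Phi_\tau\in\cO$, whence $E(\psi\circ\Phi_\tau)\ge E(\psi)$. Changing variables and differentiating at $\tau=0$ gives
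$\int\nabla\psi\otimes\nabla\psi:\nabla\xi=0$. This is \eqref{eq:euler}, since
$B\otimes B=|\nabla\psi|^2I-\nabla\psi\otimes\nabla\psi$.

To prove (1), note that $\varphi_n^*\in\cK$, and that by (ii) these functions converge to $\psi^*$ in $L^2$ and weakly in $H^1$.
Their traces therefore converge in $L^2(\R)$. The distribution function and the unimodality of the trace both pass to the limit.

The real work is in (2). Ordinary mollification gives no control of the density, so that \eqref{eq:relabel} could blow up.
Mollifying the lengths of the vertical sections of the superlevel sets does control the density, but behaves badly near the axis.
We use the second method in the bulk and the first in a thin set, where we make the function steep.
Fix $\psi\in\cK$ with trace $m$, and fix a small $\delta>0$. Each parameter below is chosen depending on the earlier ones.

\smallskip
\noindent\emph{Step 1: the steep set.}
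Choose $N>1$ with $12/((N-1)|M|)\le\delta\min\rho$. For $r>0$ put
$$
G=\{r\le|y|\le h-r\},\qquad G'=\{r/2\le|y|\le h-r/2\},\qquad
\ell=N\min\big\{h-|y|,\ r+(r-|y|)_+\big\}.
$$
The function $\ell$ vanishes on $\partial M$, equals $Nr$ on $G$, and decreases in $|y|$ with slope $N$ outside $G$.
Its trace is $N\min\{h,2r\}$. Since $h'\in L^2(M)$, we have $\ell\to0$ in $H^1$ as $r\to0$.
By (iii), $m$ is continuous, vanishes at $\pm3$ and has maximum $1$.
Choose $r$ so small that $Nr\le\delta$, $\|\ell\|_{H^1}\le\delta$, and $\{h\le2r\}$ consists of two end intervals
on which $H'\ne0$ and $m\le1/4$.

Next let $\tilde\psi(x,y)=\psi(\lambda x,\mu y)$, which is supported in the closure of $\widetilde M=\{|y|<\tilde h(x)\}$, where
$\tilde h(x)=h(\lambda x)/\mu$. Choose first $\mu>1$ and then $\lambda>1$ close to $1$.
Since $H$ decreases in $|x|$ near $\pm3$, we can arrange that
$$
G'\subset\widetilde M\Subset M,\qquad \|\tilde\psi-\psi\|_{H^1}\le\delta,\qquad \|\tilde\psi(\cdot,0)-m\|_{L^\infty}\le1/8 .
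$$

\smallskip
\noindent\emph{Step 2: smoothing with control of the trace.}
There are functions $\chi\in C_c^\infty(M)\cap\cS$, arbitrarily close to $\tilde\psi$ in $H^1$, with the following properties.
The function $\chi$ is independent of $y$ near the axis. Its trace $n$ satisfies $n\le1+\delta$ and has exactly one critical point
$x_0$ in $\{h\ge r\}$. This point is a nondegenerate maximum, and $h(x_0)>2r$.

Indeed, first mollify $\tilde\psi$ in $x$ only. By (iii) the trace becomes smooth and stays unimodal. By uniform convergence it
attains its maximum at some $x_0$ with $h(x_0)>2r$. Next replace $|y|$ by $(|y|-\sigma)_+$. Because the trace is now smooth, this is a small change in $H^1$ when $\sigma$ is small.
Then mollify in $y$ at scale $\sigma/2$, which preserves the trace and the monotonicity in $|y|$.
Finally, add a small multiple of $n_0(x)\beta_0(y)\in C_c^\infty(M)\cap\cS$. Here $\beta_0=1$ near $0$, and $n_0$ has a nondegenerate
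maximum at $x_0$ and no other critical point in $\{h\ge r\}$.

\smallskip
\noindent\emph{Step 3: smoothing with control of the density.}
We work in $y>0$ and extend evenly. Let $J=\{h\ge r\}$, so that $\tilde h$ is smooth and positive near $J$.
For $x$ near $J$, let $\hat\psi=\tilde\psi$ for $0<y\le\tilde h(x)$ and $\hat\psi=N(\tilde h(x)-y)$ for $y>\tilde h(x)$.
Let $k$ be the mollifier at scale $\eta$. Define
$$
Y_0(x,s)=|\{y>0:\hat\psi(x,y)>s\}|,\qquad Y=Y_0*(k\otimes k),
$$
and, for a function $f(x',y')$,
$$
\langle f\rangle(x,s)=\iint_{y'>0}k(x-x')\,k\big(\hat\psi(x',y')-s\big)\,f\,dx'dy' .
$$
Writing $Y=\iint k(x-x')\big(\int_{-\infty}^{\hat\psi-s}k\big)dx'dy'$, we find for $x\in J$ that
$$
Y_s=-\langle1\rangle,\qquad Y_x=\langle\hat\psi_x\rangle .
$$
For almost every $x'$ the function $\hat\psi(x',\cdot)$ is continuous and tends to $-\infty$. Hence $\langle1\rangle>0$ wherever $Y>0$,
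and the equation $Y(x,u)=y$ defines a smooth function $u$ on $J\times(0,\infty)$ with $u_y<0$.
The density of the even extension of $u$ is $2|M|^{-1}\int_J\langle1\rangle dx$.
The density of the even extension of $\hat\psi$ is at most $\rho$, by the choice of $N$ and because $\lambda\mu>1$. Therefore
\begin{equation}\label{eq:udensity}
\text{the density of $u$ on $G$ is at most }\ \rho*k\le\rho+C\eta .
\end{equation}

We claim that $u\to\tilde\psi$ in $H^1(G')$ as $\eta\to0$. For $\kappa\ge0$ let
$\Omega_\kappa=\{x\in J,\ \kappa<y<\tilde h(x)\}$. Since $Y_0=\tilde h-s/N$ for $s<0$, we have $-C_1\eta\le u\le1+\eta$ on
$\Omega_0$, with $C_1$ independent of $\eta$. Since $Y\to Y_0$ in $L^1_{\rm loc}$, comparing subgraphs shows that $u\to\tilde\psi$ in $L^1(\Omega_0)$.

The map $(x,y)\mapsto(x,\hat\psi)$ pushes $|\hat\psi_y|\,dxdy$ forward to Lebesgue measure on $\Sigma=\{s<\tilde\psi(x,0)\}$.
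Hence $\theta=\langle|\hat\psi_y|\rangle$ is the mollification of $\mathbf 1_\Sigma$. The same map pushes $\hat\psi_y^2\,dxdy$
forward to a measure with a locally integrable density $e$, which vanishes outside $\Sigma$, and $\langle\hat\psi_y^2\rangle$ is the
mollification of $e$. The Cauchy--Schwarz inequality gives $Y_x^2\le\langle1\rangle\langle\hat\psi_x^2\rangle$ and
$\theta^2\le\langle1\rangle\langle\hat\psi_y^2\rangle$. With $A=\{x\in J,\ s\ge-C_1\eta,\ Y>\kappa\}$ we obtain
$$
\int_{\Omega_\kappa}|\nabla u|^2\le\iint_A\frac{1+Y_x^2}{\langle1\rangle}\,dxds
\le\iint_A\Big(\langle\hat\psi_x^2\rangle+\theta^{-2}\langle\hat\psi_y^2\rangle\Big)dxds .
$$
By Fubini's theorem the first term on the right contributes at most $\int_{\Omega_0}\tilde\psi_x^2+o(1)$.
For $s\ge-1$ we have $Y_0\le C\mathbf 1_\Sigma$, so $\theta\ge\kappa/C$ on $A$.
Moreover $\theta\to1$ almost everywhere on $\Sigma$, and $\langle\hat\psi_y^2\rangle\to e$ in $L^1_{\rm loc}$.
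By dominated convergence, for $\kappa>0$ the second term contributes at most $\int_{\Omega_0}\tilde\psi_y^2+o(1)$. Thus
$$
\limsup_{\eta\to0}\int_{\Omega_\kappa}|\nabla u|^2\le\int_{\Omega_0}|\nabla\tilde\psi|^2\qquad\text{for every }\kappa>0 .
$$
In particular $u\rightharpoonup\tilde\psi$ in $H^1(\Omega_\kappa)$. Apply lower semicontinuity on $\Omega_\kappa\setminus G'$ and then let
$\kappa\to0$. This gives $\limsup\int_{G'}|\nabla u|^2\le\int_{G'}|\nabla\tilde\psi|^2$, which proves the claim.

\smallskip
\noindent\emph{Step 4: gluing.}
Let $\alpha$ be smooth and nondecreasing, with $\alpha=0$ on $(-\infty,r/2]$ and $\alpha=1$ on $[3r/4,\infty)$.
Let $\zeta_0(x)$ be a cutoff with values in $[0,1]$, supported in $\{h>3r/2\}$ and equal to $1$ on $\{h\ge2r\}$. For $y>0$ put
$$
\zeta=\alpha(y)\,\alpha(h-y),\qquad v=\zeta_0\,(u-\chi).
$$
Over the support of $\zeta_0$, the derivative $\zeta_y$ is supported in two disjoint strips.
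In each strip let $\bar v(x)$ be the vertical mean of $v$ with weight $|\zeta_y|$. Define
$$
w=\chi+\zeta v-\int_0^y\zeta_y\,(v-\bar v)\,dy'
$$
and extend $w$ evenly. The integral vanishes outside the two strips. So $w$ is smooth, $w=u$ on $G$, and $w=\chi$ outside $G'$.
Furthermore, for $y>0$,
$$
w_y=(1-\zeta\zeta_0)\chi_y+\zeta\zeta_0u_y+\zeta_y\bar v\le\zeta_y\bar v .
$$
Since $\bar v$ depends on one variable, its supremum is controlled by its $H^1$ norm. Hence
$$
\|w-\chi\|_{H^1}+\|\zeta_y\bar v\|_{L^\infty}\le C_r\|u-\chi\|_{H^1(G')} .
$$
By Steps 2 and 3 we can choose $\chi$ and $\eta\le\delta$ so that $\|w-\tilde\psi\|_{H^1}\le\delta$ and $w_y\le1$ for $y>0$.
Then $\varphi=w+\ell$ equals $u+Nr$ on $G$, and elsewhere it decreases in $|y|$ with slope at least $N-1$.

Near the tips $(\pm3,0)$ we have $\varphi=N(h-|y|)$, which is not Lipschitz. To correct this, take $t_0<r$ so small that $w=0$ on
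$\{h\le t_0\}$. Let $\gamma$ be smooth, positive and nondecreasing, constant near $0$, with $\gamma(t)=t$ for $t\ge t_0$ and
$t\gamma'\le\gamma$. On $\{h\le t_0\}$ redefine
$$
\varphi=N\,\frac{H-y^2}{\gamma(h+|y|)} .
$$
There $\varphi_x$ equals $NH'/\gamma$ times a factor in $[1/2,1]$, and $-3N\le\varphi_y<0$ for $y>0$.
We also have $h\le\gamma\le2t_0$ there. So for small $t_0$ the change is at most $\delta$ in $H^1$, and changing variables on horizontal
lines shows that the density of $\varphi$ on $\{h\le t_0\}$ is at most $\delta$.
Together with \eqref{eq:udensity} and (iv), this gives
\begin{equation}\label{eq:phi}
\|\varphi-\psi\|_{H^1}\le4\delta,\qquad 0\le\varphi\le1+3\delta,\qquad \rho_\varphi\le\rho+C\delta,
\end{equation}
with $C$ depending only on $\rho$.

\smallskip
\noindent\emph{Step 5: rounding the creases.}
The function $\varphi$ is Lipschitz. It is smooth outside finitely many arcs lying in a compact subset of $M$, and it has no critical points on $\partial M$.
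Every point of $\overline M$ other than $(x_0,0)$ has a neighbourhood in which one of $\pm\varphi_x,\pm\varphi_y$ is bounded
below by a positive constant. Off the axis this holds for $\varphi_y$. On the axis it holds for $\varphi_x$, by the properties of $n$ and $\ell$.
Near $(x_0,0)$ we have
$$
\varphi=n(x)+2Nr-N|y| .
$$
Let $\varphi_\sigma$ be the mollification of $\varphi$ in both variables at scale $\sigma$, patched to $\varphi$ by a fixed cutoff in a collar
of $\partial M$ where $\varphi$ is smooth. For small $\sigma$ the lower bounds on the derivatives persist uniformly. Near $(x_0,0)$,
$$
\varphi_\sigma=n_\sigma(x)+2Nr-Np_\sigma(y),\qquad n_\sigma''\le-c,\qquad y\,p_\sigma'(y)\ge c\,y^2 ,
$$
with $c>0$ independent of $\sigma$. Hence $\varphi_\sigma$ is single-peaked.

The densities $\rho_{\varphi_\sigma}$ are bounded uniformly in $\sigma$. Away from $(x_0,0)$ this follows from the lower bounds on the derivatives.
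Near $(x_0,0)$, the one-variable functions $\max n_\sigma-n_\sigma$ and $p_\sigma-p_\sigma(0)$ have distributions with
densities at most $Ct^{-1/2}$ for $t>0$, and the convolution of two such densities is bounded.
Also $\rho_{\varphi_\sigma}\to\rho_\varphi$ in $L^1$. Indeed, up to a set of arbitrarily small area, $M$ is a finite union of
rectangles on which $\varphi_\sigma\to\varphi$ in $C^1$ and $\varphi_y\ne0$, and on each of them we may change variables.
The gradients $\nabla\varphi_\sigma$ are bounded and converge almost everywhere, so \eqref{eq:relabel} gives
$E(\cR\varphi_\sigma)\to E(\cR\varphi)$. Likewise $\cR\varphi_\sigma\to\cR\varphi$ uniformly.

By Lemma \ref{lem:relabel} and \eqref{eq:phi}, for small $\sigma$ the function $\cR\varphi_\sigma\in\cO$ lies within $C\delta$ of $\psi$ in $L^2$
and has energy at most $E(\psi)+C\delta$, where $C$ is independent of $\delta$. Letting $\delta\to0$ proves (2).
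\end{proof}

\section{Existence of current sheets in dumbbell domains}
\label{sec:sheet}

We now come to the main result. Fix smooth even functions $a$ and $b$ on $\R$ with the following properties.
The function $a$ equals $1$ on $[-2,2]$ and is nonincreasing on $[0,3]$, with $a(3)=0$ and $a'(3)<0$.
The function $b$ vanishes on $[-1,1]$ and is positive elsewhere. For $0<\eps<1$ let $M_\eps$ be the domain \eqref{eq:M} with
$$
H(x)=a(x)\big(\eps+b(x)\big)^2 .
$$
It consists of two rooms of equal area joined by the neck $Q=(-1,1)\times(-\eps,\eps)$. Its area is bounded above and below
uniformly in $\eps$. Let $s_*=F^{-1}(1/2)$ be the median of the profile.

\begin{thm}[Tangential discontinuities]\label{thm:sheet}
For every profile $\rho$ there is $\eps_0>0$ such that the following holds on $M_\eps$ for all $\eps<\eps_0$.
No minimizer belongs to $C^1(\overline{M_\eps})$. Minimizers with $\psi=\psi^*$ exist, and for each of them the field $B=\nabla^\perp\psi$ satisfies
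\begin{equation}\label{eq:jump}
\int_{-1}^1|B(x,y)-B(x,-y)|^2\,dx\ \ge\ \frac{4s_*^2}{\eps^2}\qquad\text{for almost every }y\in(0,\eps).
\end{equation}
\end{thm}

Note that $\eps$ is fixed in \eqref{eq:jump} while $y$ tends to $0$. The estimate therefore rules out a smooth
transition layer, however thin.

\begin{remark}
The mechanism can be described informally as follows. Since the field lines are nested, a fixed amount of flux must visit both rooms.
The neck therefore carries two opposite streams of field strength about $s_*/\eps$, pressed together by a magnetic
pressure of order $\eps^{-2}$. A smooth reversal layer between them would have to resist this by an excess of gas pressure.
However, the gas pressure is constant on field lines, and it is controlled by time averages of $|B|^2$ along them.
The period of each line is prescribed, so almost all of this time is spent in the rooms, and the average is only of order $\eps^{-1}$.
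The fluid in the layer is thus squeezed out along the field lines into the rooms.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sheet}]
By Theorem \ref{thm:compact}, symmetric minimizers exist and minimize $E$ on $\cK$. Let $\psi$ be one of them, with trace $m$.
For $f\in L^1(M_\eps)$, write $\mathbb E[f\,|\,s]$ for the conditional mean of $f$ given $\psi=s$, with respect to normalized area.
Define
$$
W(s)=\mathbb E\big[|\nabla\psi|^2\,\big|\,s\big],\qquad
\Lambda(s)=W(s)-\int_s^1W\frac{\rho'}{\rho} .
$$
Up to an additive constant, $-\Lambda(\psi)$ is the gas pressure.\footnote{Multipliers given by averages over flux surfaces go back to the adiabatic
theory of Grad, Hu and Stevens \cite{ghs}.} Since $|M_\eps|\int_0^1W\rho=E_0$, we have
\begin{equation}\label{eq:LW}
W\ge0,\qquad |\Lambda-W|\le CE_0 .
\end{equation}
Here and below the constants are independent of $\eps$. The argument combines two lemmas. The first expresses the vertical balance of forces in the neck.

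\begin{lemma}\label{lem:force}
Let $\zeta\in C_c^\infty(-1,1)$ and set
$$
S(y)=\int\zeta(x)\big(\psi_y^2-\psi_x^2-2\Lambda(\psi)\big)(x,y)\,dx .
$$
Then $S'=2\int\zeta'\psi_x\psi_y\,dx$ in the sense of distributions on $(0,\eps)$.
\end{lemma}

\begin{proof}
Let $\beta\in C_c^\infty(0,\eps)$, extended as an odd function. For small $\tau$ the map
$\Phi_\tau(x,y)=(x,y+\tau\zeta(x)\beta(y))$ is a diffeomorphism of $M_\eps$ with Jacobian $j=1+\tau\zeta\beta'$.
The function $\psi_\tau=\psi\circ\Phi_\tau^{-1}$ lies in $\cS$. It has density $(1+\tau d)\rho$ on $[0,1]$, where
$d(s)=\mathbb E[\zeta\beta'\,|\,s]$ is bounded. Put
$$
D(s)=\int_0^sd\,\rho=\frac1{|M_\eps|}\int_{\{\psi\le s\}}\zeta\beta' .
$$
Then $\cR\psi_\tau=R_\tau\circ\psi_\tau$ belongs to $\cK$, where $R_\tau=F^{-1}(F+\tau D)$. Uniformly in $s$ we have
$$
R_\tau'=1+\tau\Big(d-\frac{\rho'D}{\rho^2}\Big)+O(\tau^2).
$$
A change of variables gives
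$$
E(\cR\psi_\tau)=\int R_\tau'(\psi)^2\Big[\Big(\psi_x-\frac{\tau\zeta'\beta}{j}\psi_y\Big)^2+\frac{\psi_y^2}{j^2}\Big]j\,dxdy .
$$
This is differentiable at $\tau=0$ and has a minimum there, so
$$
\int 2\Big(d-\frac{\rho'D}{\rho^2}\Big)(\psi)\,|\nabla\psi|^2+\zeta\beta'(\psi_x^2-\psi_y^2)-2\zeta'\beta\,\psi_x\psi_y=0 .
$$
By the symmetry of conditional means, $\int d(\psi)|\nabla\psi|^2=\int\zeta\beta'\,W(\psi)$. By Fubini's theorem,
$$
\int\frac{\rho'D}{\rho^2}(\psi)\,|\nabla\psi|^2=|M_\eps|\int_0^1W\frac{\rho'}{\rho}D
=\int\zeta\beta'\Big(\int_\psi^1W\frac{\rho'}{\rho}\Big).
$$
Therefore $\int\zeta\beta'(\psi_y^2-\psi_x^2-2\Lambda(\psi))+2\zeta'\beta\,\psi_x\psi_y=0$.
The integrand is even in $y$, and the lemma follows.
\end{proof}

The second lemma identifies the field in the neck to leading order and shows that the gas pressure there is negligible on average.

\begin{lemma}\label{lem:neck}
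Let $f(x,v)=\psi(x,\eps v)$ on $(-1,1)^2$. As $\eps\to0$, uniformly over symmetric minimizers,
$$
\eps E_0\to4s_*^2,\qquad |f_v|\to s_*\ \text{ in }L^2,\qquad
\eps\int_Q\psi_x^2\to0,\qquad \eps\int_QW(\psi)\to0 .
$$
\end{lemma}

\begin{proof}
We start with a competitor which puts the levels above $s_*$ in the left room and the remaining ones in the right room.
Let $v=y/(\eps+b(x))$, which maps $M_\eps$ onto the fixed domain $\{|x|<3,\ v^2<a(x)\}$, and let $t=|v|/\sqrt a$.
Thus $t$ is uniformly distributed in $[0,1]$ on each vertical section. Given a small $\delta>0$, define
$$
U=\begin{cases}
F^{-1}(1-t/2),& x\le-1-\delta,\\
s_*(1-t),& |x|\le1,\\
F^{-1}((1-t)/2),& x\ge1+\delta,
\end{cases}
$$
and interpolate linearly in $x$ in the two gaps. Put $g=\min\{U,(a-v^2)/\delta\}$.
Since $U\ge c(1-t)$ and $a-v^2=a(1-t^2)$, we have $g=(a-v^2)/\delta$ near the tips.
So $g$ is a Lipschitz function of $(x,v)$, independent of $\eps$, and it vanishes on the boundary.
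Its trace is the minimum of a nonincreasing function and a unimodal one. Hence $g\in\cS$ as a function on $M_\eps$.

Each of the regions $x\le-1-\delta$ and $x\ge1+\delta$ has at most half of the area. The densities of $U$ on them are therefore at most
$\rho\,\mathbf 1_{[s_*,1]}$ and $\rho\,\mathbf 1_{[0,s_*]}$. The remaining region has area at most $C(\eps+\delta)$, and $U_t\le-c$ there,
so it contributes at most $C(\eps+\delta)$ to the density. The set where $g<U$ lies in the collar $a-v^2<\delta$. The gradient of $a-v^2$ in the variables $(x,v)$ is bounded below there,
so this set contributes at most $C\delta$. Thus $\rho_g\le\rho+C(\eps+\delta)$, and Lemma \ref{lem:relabel} gives
$E_0\le(1+C(\eps+\delta))E(g)$. In the variables $(x,v)$,
$$
\eps E(g)=\iint\frac{\eps}{\eps+b}\,g_v^2+\eps(\eps+b)\Big(g_x-\frac{v\,b'}{\eps+b}g_v\Big)^2dxdv .
$$
Since $b$ is smooth and nonnegative, $(b')^2\le Cb$ on $[-3,3]$, so the second term is $O(\eps)$ for fixed $\delta$.
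The first term tends to $\iint_{|x|<1}g_v^2=4s_*^2$ by dominated convergence.
Letting $\delta\to0$ gives $\limsup\eps E_0\le4s_*^2$.

The lower bound is where the topological constraint enters. Let $|x_1|\le1$. As $m$ is unimodal, we have $\psi\le m(x_1)$
on one side of the line $x=x_1$, and hence on a whole room. So $F(m(x_1))\ge1/2-C\eps$, that is,
\begin{equation}\label{eq:m}
m\ge s_*-C\eps\qquad\text{on }[-1,1].
\end{equation}
Because $\int_{-1}^1|f_v|\,dv=2m$, we can write
$$
\eps E_0=2\int_{-1}^1m^2+\iint\big(|f_v|-m\big)^2dxdv+\eps\int_Q\psi_x^2+\eps\int_{M_\eps\setminus Q}|\nabla\psi|^2 .
$$
By \eqref{eq:m} the first term on the right is at least $4s_*^2-C\eps$. The upper bound then forces the other three terms to tend to zero,
and $m\to s_*$ in $L^2(-1,1)$. This proves the first three limits.

For the last one, let $q(s)=\mathbb E[\mathbf 1_Q\,|\,s]$. Then $0\le q\le1$ and $\int_0^1q\rho=|Q|/|M_\eps|\le C\eps$.
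Using the limits just obtained, and changing variables on vertical lines in the last step, we find
$$
\eps\int_QW(\psi)=\eps\int_{M_\eps}q(\psi)|\nabla\psi|^2
=s_*\iint q(f)\,|f_v|\,dxdv+o(1)\le4s_*\int_0^1q+o(1)=o(1). \qedhere
$$
\end{proof}

We can now finish the proof of the theorem. Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\int\zeta=3/2$.
By Lemma \ref{lem:neck} and \eqref{eq:LW}, the mean value of $S$ satisfies
$$
\eps^2\cdot\frac1\eps\int_0^\eps S\,dy=\frac\eps2\int_Q\zeta\big(\psi_y^2-\psi_x^2-2\Lambda(\psi)\big)=\frac32s_*^2+o(1).
$$
By Lemma \ref{lem:force}, the essential oscillation of $S$ on $(0,\eps)$ is at most $\|\zeta'\|_{L^\infty}E_0\le C/\eps$.
Hence $\eps^2S=\frac32s_*^2+o(1)$ in $L^\infty(0,\eps)$. Finally, $\Lambda\ge-C/\eps$ by \eqref{eq:LW}.
So if $\eps$ is small enough, then for almost every $y\in(0,\eps)$,
\begin{equation}\label{eq:lower}
\int_{-1}^1\psi_y^2(x,y)\,dx\ \ge\ S(y)-\frac C\eps\ \ge\ \frac{s_*^2}{\eps^2}.
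\end{equation}
As $B(x,y)-B(x,-y)=(-2\psi_y(x,y),0)$, this is \eqref{eq:jump}.

It remains to treat a minimizer $\varphi$ which need not be symmetric. Suppose that $\varphi\in C^1(\overline{M_\eps})$, and let
$\omega$ be a modulus of continuity of $\varphi_y$. By Theorem \ref{thm:compact}, the function $\psi=\varphi^*$ is a minimizer, so it satisfies \eqref{eq:lower}.
Fix $|x|<1$ and $0<y<\eps$, and let $s=\psi(x,y)$. Each component of $\{\varphi(x,\cdot)>s\}$ is an interval of length at most $2y$ which
contains a zero of $\varphi_y$. Thus $(\varphi(x,\cdot)-s)_+$ has Lipschitz constant at most $\omega(2y)$.
By (ii) so does $(\psi(x,\cdot)-s)_+$, and therefore $|\psi_y|\le\omega(2y)$ on $(-1,1)\times(-y,y)$.
For small $y$ this contradicts \eqref{eq:lower}.
\end{proof}

\begin{remark}
A function $f\in H^{1/2}(\R)$ satisfies $\int_0^1|f(y)-f(-y)|^2\,dy/y\le C\|f\|_{H^{1/2}}^2$.
Hence \eqref{eq:jump} shows that $B\notin H^{1/2}_{\rm loc}(M_\eps)$. This is the Sobolev exponent at which an ordinary jump across a curve is detected.
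By elliptic regularity, the current $\Delta\psi$ does not belong to $L^{4/3}_{\rm loc}(M_\eps)$.
\end{remark}

The jump in \eqref{eq:jump} is measured in mean square, and we have not shown that $B$ is bounded or has pointwise one-sided limits.
If $B$ is bounded in the neck then \eqref{eq:lower} also bounds $\int|\psi_y|\,dx$ from below, so that a nonzero net current flows on
the axis itself. We expect the following more precise picture.

\begin{quest}
For small $\eps$, is a symmetric minimizer constant along a segment of the axis and smooth up to the interior of this segment from either side?
\end{quest}

\section{Line-tied fields, isochronal flows, and Parker's problem}
\label{sec:parker}

In reduced magnetohydrodynamics a field in the cylinder $M\times[0,L]$ has the form $\mathbf B=(B,1)$, where $B(\cdot,z)$ is
divergence-free and tangent to $\partial M$. Its \emph{footpoint map} sends the foot of a field line on the plate $z=0$ to its foot on
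the plate $z=L$. The equilibrium equation
\begin{equation}\label{eq:rmhd}
\partial_zB+B\cdot\nabla B=-\nabla p
\end{equation}
is the Euler equation with $z$ in the role of time, see \cite{vb,zhou18}.
An \emph{ideal deformation} is a diffeomorphism of the cylinder which preserves each slice and its area, fixes both plates pointwise,
and is isotopic to the identity through maps of the same kind. It acts on fields by push-forward and leaves the footpoint map unchanged.

The profile $\rho\equiv1$ plays a special part here. By (i), the flows generated by the elements of $\cO$ are then \emph{isochronal}:
all streamlines have the same period $|M|$. If the plates are one period apart, rearranging the stream function does not
move the footpoints, and Arnold's problem becomes part of Parker's.

\begin{thm}\label{thm:parker}
Let $\eps$ be sufficiently small and let $L=|M_\eps|$. On $M_\eps\times[0,L]$ there is a smooth field $\mathbf B_0$ with the following properties.
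It is produced from the uniform field by a smooth area-preserving motion of the upper plate, and its footpoint map is the identity.
Moreover, a sequence of ideal deformations of $\mathbf B_0$ converges strongly in $L^2$ to a weak solution of \eqref{eq:rmhd} which is independent of $z$ and satisfies
$$
\int_{-1}^1|B(x,y)-B(x,-y)|^2\,dx\ge\eps^{-2}\qquad\text{for almost every }y\in(0,\eps).
$$
\end{thm}

\begin{proof}
Take $\rho\equiv1$, so that $s_*=1/2$. Choose $\psi_0\in\cO$, let $X_z$ be the flow of $\nabla^\perp\psi_0$, and put
$\mathbf B_0=(\nabla^\perp\psi_0,1)$. By (i) we have $X_L=\mathrm{id}$.
The maps $(\mathbf x,z)\mapsto(X_{tz}(\mathbf x),z)$ with $0\le t\le1$ fix the lower plate and move the upper one by an area-preserving flow.
At $t=1$ they carry the uniform field to $\mathbf B_0$.

Let $\varphi\in\cO$. By (i) there is a path $\Phi_t$ of area-preserving diffeomorphisms with $\Phi_0=\mathrm{id}$ and
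$\varphi=\psi_0\circ\Phi_1^{-1}$. Consider the maps
$$
(\mathbf x,z)\mapsto\big(\Phi_t\circ X_z\circ\Phi_t^{-1}\circ X_z^{-1}(\mathbf x),\,z\big),\qquad 0\le t\le1 .
$$
They fix both plates, because $X_0=X_L=\mathrm{id}$, and they start at the identity.
Since $\Phi_1\circ X_z\circ\Phi_1^{-1}$ is the flow of $\nabla^\perp\varphi$, the map with $t=1$ is an ideal deformation carrying $\mathbf B_0$ to
$(\nabla^\perp\varphi,1)$.

Now let $\psi$ be a symmetric minimizer. By Theorem \ref{thm:compact} it is a strong $H^1$ limit of functions $\varphi_n\in\cO$.
The field $B=\nabla^\perp\psi$ satisfies \eqref{eq:euler}, so it is a $z$-independent weak solution of \eqref{eq:rmhd}.
The jump estimate is \eqref{eq:jump}.
\end{proof}

The arguments against sheets in \cite{vb,cls} compare neighbouring field lines on the two faces of a sheet, and follow them from
one plate to the other. Heuristically, our example escapes this comparison because its sheet has an edge.
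A field line can run along one face, turn around the edge and come back along the other, so that the field reverses across the sheet
without any tearing of the footpoint map.

The equilibrium in Theorem \ref{thm:parker} has the least energy among the fields $(\nabla^\perp\varphi,1)$ with $\varphi\in\cO$.
Deformations depending on $z$ might lower the energy further, and our proof says nothing about them.

\begin{quest}
For small $\eps$, does this equilibrium realize the infimum of the magnetic energy over all ideal deformations of $\mathbf B_0$?
\end{quest}

\end{document}
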